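\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\U}{\mathcal U}
\newcommand{\Ub}{\overline{\mathcal U}}
\newcommand{\Tb}{\overline T}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Cat}{\mathsf{Cat}}
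\newcommand{\Mot}{\mathsf{Mot}}
\newcommand{\Seq}{\mathsf{Seq}}
\newcommand{\Fil}{\mathsf{Fil}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\Ac}{\mathsf{Ac}}
\newcommand{\Der}{\mathsf D}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\title{D\'evissage for compact localizing motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Noncommutative motives turn invariants of dg categories into spectra of morphisms. Let $k$ be a commutative ring. In Chapter~3 of his thesis \cite{Tab}, Tabuada constructed the universal additive invariant $\U_a$ and the universal localizing invariant $\U$ of dg categories over $k$. His main theorem about them is a co-representability theorem: for a finite dg cell $\A$, the morphisms from $\U_a(\A)$ to $\U_a(\B)$ are computed by the connective $K$-theory of $\mathsf{rep}_{mor}(\A,\B)$. The objects $\U_a(\A)$ are compact generators, so this formula governs the whole additive theory. That chapter closes by asking for a localizing counterpart.

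Write $\Mot_k$ for the target of $\U$, and $\K$ for non-connective $K$-theory. Cisinski and Tabuada \cite{CT1,CT2} proved that
\begin{equation}\label{corep}
\Map(\U(\A),\U(\B))\simeq \K(\A^{op}\otimes\B)
\end{equation}
when $\A$ is smooth and proper. In particular $\U(\A)$ is then compact. It remains to understand what the invariants co-represented by compact objects can detect, and whether they detect everything, as they do in the additive theory.

Efimov \cite{E1} showed that $\Mot_k$ is always rigid, and that it is not compactly generated for $k=\mathbb Q[x]$. The strongest result to date is due to Ramzi \cite{Ra}: $\Mot_R$ is not compactly generated if $R$ is a connective $\mathbb E_2$-ring spectrum with $R\otimes\mathbb Q\neq0$. His proof rests on Mathew's form \cite{Ma} of Hodge-to-de Rham degeneration. He points out that it does not reach $\mathbb F_p$-algebras, and suggests that the conclusion should hold for every non-zero $R$.

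In this article we show, over any commutative ring, that every invariant co-represented by a compact motive satisfies d\'evissage.

\begin{thmA}[\ref{main}]
Let $F:\C\to\D$ be a functor between idempotent complete pretriangulated dg categories over $k$. Suppose that $\C$ has a bounded $t$-structure with noetherian heart, that $F(\C)$ generates $\D$ as a thick subcategory, and that $\Ext^n(X,Y)\to\Ext^n(FX,FY)$ is bijective for all $n\le0$ and all $X,Y$ in the heart. Then for every compact object $P$ of $\Mot_k$ we have an equivalence
\[
\Map(P,\U(\C))\xrightarrow{\ \sim\ }\Map(P,\U(\D)).
\]
\end{thmA}

The case $P=\U(k)$ goes back to Quillen \cite{Q}, Barwick \cite{Ba}, Antieau--Gepner--Heller \cite{AGH} and, in this formulation, Burklund--Levy \cite{BL}. The point of Theorem~A is that no $t$-structure is assumed on $P$. It settles compact generation over every connective base.

\begin{thmB}[\ref{notcg}]
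Let $R$ be a non-zero connective $\mathbb E_2$-ring spectrum, for instance any non-zero commutative ring, and let $\kappa$ be a residue field of $\pi_0R$. The cone of $\U(\kappa)\to\U(\kappa[t])$ is a non-zero object of $\Mot_R$ which receives no non-zero morphism from a compact object. In particular, $\Mot_R$ is not compactly generated.
\end{thmB}

This covers the characteristic $p$ case left open in \cite{Ra}. It also strengthens the result in characteristic zero, where Ramzi shows that a certain motive is not a colimit of compact ones. Combined with \eqref{corep}, Theorem~A gives the following statement, which to our knowledge is new even over $\mathbb C$.

\begin{thmC}[\ref{regular}]
Every smooth and proper dg category $\A$ over a regular noetherian ring is $K$-regular: the map $\K(\A)\to\K(\A[t_1,\dots,t_n])$ is an equivalence for all $n$.
\end{thmC}

The proof of Theorem~A is a descending induction on the \emph{coconnectivity} of $F$, which measures the range in which $F$ preserves $\Ext$-groups between objects of the heart.

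In Sections~\ref{control} and~\ref{coconn} we start the induction: a given compact motive does not see a sufficiently coconnected functor. For this we resolve an infinite product of categories by filtered objects subject to a uniform bound, in the spirit of the controlled algebra of Pedersen--Weibel \cite{PW}. The essential external input is Efimov's theorem that $\U$ commutes with products. Negative degrees are treated by adjoining Laurent variables, as in \cite{AGH}.

In Section~\ref{raise} we carry out the inductive step. The idea of gaining coconnectivity at the price of a suspension appears in Efimov's work on homotopy $K$-theory \cite[\S6]{E2}, and the directed category that we use is a variant of the resolutions of \cite[\S3]{E1}.

Theorems~A and~C are proved in Section~\ref{secmain}, and Theorem~B in Section~\ref{seccg}. We do not settle the case of an arbitrary non-connective base; see Section~\ref{end}.

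\section{Preliminaries}

Tensor products and complexes of morphisms are derived, and degrees are cohomological. Let $\Cat_k$ be the $\infty$-category of small dg categories over $k$ up to Morita equivalence \cite[Ch.~2]{Tab}. We regard its objects as small idempotent complete $k$-linear stable $\infty$-categories. Products and filtered colimits are then formed on the underlying $\infty$-categories. A dg algebra or dg category $\A$ also stands for the object $\Perf(\A)$ of $\Cat_k$.

We write $\Der(\C)=\operatorname{Ind}(\C)$ for the derived category of $\C$. A functor $F:\C\to\D$ extends to derived categories, where it has a colimit-preserving right adjoint $F^R$. A sequence $\A\to\B\to\C$ is \emph{exact} if $\A$ is a thick subcategory of $\B$ and $\C$ is the idempotent completion of $\B/\A$.

The functor $\U:\Cat_k\to\Mot_k$ is universal among the functors to presentable stable $\infty$-categories which preserve filtered colimits and take exact sequences to cofibre sequences \cite{Tab,BGT}. It is symmetric monoidal \cite{CT2}, with unit $\one=\U(k)$. We denote spectra of morphisms by $\Map$.

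\begin{notation}
For a functor $F:\C\to\D$ we put $\Ub(F)=\cone(\U(\C)\to\U(\D))$.
\end{notation}

The functor $\U$ takes finite semi-orthogonal decompositions to direct sums. We refer to this and to the following two consequences as \emph{additivity}. First, for a finite interval $I\subset\Z$ we have $\U(\Fun(I,\C))\simeq\bigoplus_I\U(\C)$. Such an equivalence is given by the terms of a diagram, and another one by its first term and its successive cones. Second, a cofibre sequence of functors $F'\to F\to F''$ gives a homotopy $\U(F)\simeq\U(F')+\U(F'')$, natural in the cofibre sequence.

The next theorem extends to motives the corresponding statement for $K$-theory \cite{KW}.

\begin{theorem}[Efimov {\cite[Introduction and \S4]{E1}}]\label{products}
For every sequence $(\C_i)_{i\ge0}$ in $\Cat_k$, the natural morphism $\U(\prod_i\C_i)\to\prod_i\U(\C_i)$ is an equivalence.
\end{theorem}

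A bounded $t$-structure on $\C$, with heart $\C^\heartsuit$, extends to $\Der(\C)$ in such a way that $\Der(\C)^{\ge0}=\operatorname{Ind}(\C^{\ge0})$ \cite[Prop.~2.13]{AGH}. An object $Y$ belongs to $\Der(\C)^{\ge d}$ if and only if $\Hom(X,Y)$ has no cohomology in degrees $<d$ for all $X\in\C^\heartsuit$.

\begin{theorem}[Antieau--Gepner--Heller {\cite[\S3]{AGH}}]\label{hilbert}
If $\C$ has a bounded $t$-structure with noetherian heart, then so do $\C[t]=\C\otimes k[t]$ and $\C[t^{\pm1}]=\C\otimes k[t^{\pm1}]$. An object of $\Der(\C[t^{\pm1}])$ lies in degrees $\ge0$ if and only if its underlying object in $\Der(\C)$ does.
\end{theorem}

Finally we recall the motivic form of Bass's fundamental theorem.

\begin{lemma}\label{bass}
For $j\ge0$, the motive $\Sigma^j\one$ is a retract of $\U(k[t_1^{\pm1},\dots,t_j^{\pm1}])$.
\end{lemma}

\begin{proof}
Since $\U$ is monoidal, we may take $j=1$. By \eqref{corep}, the class of $t$ in $K_1(k[t^{\pm1}])$ is a morphism $\Sigma\one\to\U(k[t^{\pm1}])$. Consider the boundary morphism of the localization $k[t]\to k[t^{\pm1}]$, followed by the functor which forgets $t$ on $t$-torsion perfect complexes. This is a morphism $\U(k[t^{\pm1}])\to\Sigma\one$. The composite of the two is the class $\pm[k[t]/(t)]=\pm1$ in $K_0(k)=\pi_0\Map(\one,\one)$.
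\end{proof}

\section{Controlled filtrations}\label{control}

\begin{notation}
Let $\C\in\Cat_k$. We denote by $\Gr(\C)$ the category of families $(Y_r)_{r\in\Z}$ of objects of $\C$, almost all zero. We denote by $\Fil(\C)$ the category of diagrams $\cdots\to X_{r-1}\to X_r\to\cdots$ in $\C$ such that $X_r=0$ for $r\ll0$ and $X_{r-1}\to X_r$ is invertible for $r\gg0$. For such a diagram we put $|X|=\colim_rX_r$ and $\gr_rX=\cone(X_{r-1}\to X_r)$.
\end{notation}

\begin{definition}
Suppose that $\C$ has a bounded $t$-structure, and let $c\ge0$. An object $Y$ of $\Gr(\C)$ is \emph{$c$-controlled} if $Y_r\in\C^{[r-c,r+c]}$ for all $r$. An object $X$ of $\Fil(\C)$ is \emph{$c$-controlled} if $\gr X$ is.
\end{definition}

For a $c$-controlled filtered object $X$ we have
\begin{equation}\label{bounds}
X_r\in\C^{\le r+c},\qquad \cone(X_r\to|X|)\in\C^{\ge r+1-c}.
\end{equation}

\begin{notation}
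Let $\Seq$ be the $\infty$-category of sequences $\C_\bullet=(\C_i)_{i\ge0}$ of objects of $\Cat_k$ with bounded $t$-structures. Its morphisms are the sequences of $t$-exact functors. We denote by
\[
\Gr^b(\C_\bullet)\subset\prod_i\Gr(\C_i),\qquad \Fil^b(\C_\bullet)\subset\prod_i\Fil(\C_i)
\]
the thick subcategories formed by the sequences whose terms are $c$-controlled for some $c$ independent of $i$. We denote by $\Ac^b(\C_\bullet)$ the kernel of $|-|:\Fil^b(\C_\bullet)\to\prod_i\C_i$. These three constructions are functors $\Seq\to\Cat_k$.
\end{notation}

\begin{lemma}\label{exact}
The sequence $\Ac^b(\C_\bullet)\to\Fil^b(\C_\bullet)\to\prod_i\C_i$ is exact.
\end{lemma}

\begin{proof}
The filtration $(\tau^{\le r}M)_r$ of an object $M$ is $0$-controlled, so $|-|$ is essentially surjective. It remains to compute the morphisms in the quotient. For a filtered object $Y$ and $n\ge0$, put $Y(n)_r=Y_{r+n}$.

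Suppose first that $X$ and $Y$ are $c$-controlled objects of $\Fil(\C)$ for a single $\C$. Let $Z\in\Fun(\Z,\C)$ be the cone of the morphism from $Y(n)$ to the constant diagram with value $|Y|$. Then $\Hom(X,Z)$ is the cone of
\[
\Hom(X,Y(n))\longrightarrow\Hom(|X|,|Y|).
\]
The object $X$ is a finite iterated extension of the filtered objects which vanish before position $r$ and are constant with value $\gr_rX$ from position $r$ on. Hence $\Hom(X,Z)$ is a finite iterated extension of the complexes $\Hom(\gr_rX,Z_r)$. Now $\gr_rX\in\C^{\le r+c}$, and $Z_r\in\C^{\ge r+n+1-c}$ by \eqref{bounds}. So $\Hom(X,Z)$ has no cohomology in degrees $<n+1-2c$.

This bound does not depend on $\C$, and so it passes to products. For $X,Y\in\Fil^b(\C_\bullet)$ we obtain
\begin{equation}\label{homs}
\colim_n\Hom(X,Y(n))\xrightarrow{\ \sim\ }\Hom(|X|,|Y|).
\end{equation}
Each $Y(n)$ belongs to $\Fil^b(\C_\bullet)$, and the cone of $Y\to Y(n)$ belongs to $\Ac^b(\C_\bullet)$. By \eqref{homs}, the ind-object $\colim_nY(n)$ is right orthogonal to $\Ac^b(\C_\bullet)$. It is therefore the localization of $Y$, and the left side of \eqref{homs} is the complex of morphisms from $X$ to $Y$ in the quotient.
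\end{proof}

Let $\sigma$ be the endofunctor of $\Gr^b(\C_\bullet)$ given by $(\sigma Y)_r=Y_{r-1}$, and put
\[
W(\C_\bullet)=\cone\bigl(1-\U(\sigma):\U(\Gr^b(\C_\bullet))\to\U(\Gr^b(\C_\bullet))\bigr).
\]

\begin{proposition}\label{retract}
As a functor $\Seq\to\Mot_k$, the product $\prod_i\U(\C_i)$ is a retract of $W(\C_\bullet)$.
\end{proposition}

\begin{proof}
If $X$ is $c$-controlled and $|X|=0$, then $X_r$ lies in degrees $[r+2-c,r+c]$ by \eqref{bounds}. Thus $X\mapsto(X_r)_r$ defines a functor $\ev:\Ac^b(\C_\bullet)\to\Gr^b(\C_\bullet)$. On $\Ac^b(\C_\bullet)$ we have a natural cofibre sequence of functors $\sigma\circ\ev\to\ev\to\gr$. By additivity it gives a commutative square, natural in $\C_\bullet$:
\[
\begin{CD}
\U(\Ac^b(\C_\bullet)) @>>> \U(\Fil^b(\C_\bullet))\\
@V{\U(\ev)}VV @VV{\U(\gr)}V\\
\U(\Gr^b(\C_\bullet)) @>{1-\U(\sigma)}>> \U(\Gr^b(\C_\bullet)).
\end{CD}
\]
Passing to the cones of the rows and using Lemma~\ref{exact}, we obtain a natural transformation $\alpha:\U(\prod_i\C_i)\to W(\C_\bullet)$.

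Let $\C_\bullet^{(i)}$ be the sequence with $\C_i$ in place $i$ and zero elsewhere. For this sequence the control conditions are vacuous, because the $t$-structure is bounded. The categories $\Fil^b(\C^{(i)}_\bullet)$ and $\Ac^b(\C^{(i)}_\bullet)$ are then filtered unions of categories $\Fun(I,\C_i)$, with $I$ a finite interval. By additivity, both vertical morphisms of the square are equivalences. So $\alpha$ is an equivalence on $\C_\bullet^{(i)}$.

The projections $\C_\bullet\to\C_\bullet^{(i)}$ are morphisms of $\Seq$, natural in $\C_\bullet$. They give a natural commutative square
\[
\begin{CD}
\U(\prod_i\C_i) @>{\alpha}>> W(\C_\bullet)\\
@VVV @VVV\\
\prod_i\U(\C_i) @>{\sim}>> \prod_iW(\C_\bullet^{(i)}).
\end{CD}
\]
Its left vertical morphism is an equivalence by Theorem~\ref{products}. Hence $\alpha$ has a natural retraction.
\end{proof}

\begin{theorem}\label{uniform}
Let $(F_i:\C_i\to\D_i)_{i\ge0}$ be a morphism of $\Seq$. Suppose that for each $e\ge0$ the functor $\C_i^{[0,e]}\to\D_i^{[0,e]}$ is an equivalence of $\infty$-categories for all but finitely many $i$. If $P\in\Mot_k$ is compact, then $\pi_0\Map(P,\Ub(F_i))=0$ for all but finitely many $i$.
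\end{theorem}

\begin{proof}
Let $\C_{\ge N}$ be the sequence obtained from $\C_\bullet$ by replacing the terms of index $<N$ by zero, and define $\D_{\ge N}$ likewise. The projections make these into direct systems in $\Seq$. Consider the functor
\[
\colim_N\Gr^b(\C_{\ge N})\longrightarrow\colim_N\Gr^b(\D_{\ge N}).
\]
On underlying $\infty$-categories it is the colimit, over $c$ and $N$, of the products over $i\ge N$ of the functors induced by $F_i$ on $c$-controlled graded objects. For fixed $c$, all of these functors are equivalences once $N$ is large, by the hypothesis with $e=2c$. So the displayed functor is an equivalence.

Since $\U$ preserves filtered colimits, $\colim_NW(\C_{\ge N})\to\colim_NW(\D_{\ge N})$ is an equivalence. By Proposition~\ref{retract}, its cone has $\colim_N\prod_{i\ge N}\Ub(F_i)$ as a retract, and so this motive is zero. As $P$ is compact, we get
\[
\colim_N\prod_{i\ge N}\pi_0\Map(P,\Ub(F_i))=0.
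\]
This means that only finitely many of the factors are non-zero.
\end{proof}

\section{Coconnected functors}\label{coconn}

In this section and the next, $\C$ is an object of $\Cat_k$ with a bounded $t$-structure. For a functor $F:\C\to\D$ we consider the colimit-preserving endofunctors $T_F=F^RF$ and $\Tb_F=\cone(\id\to T_F)$ of $\Der(\C)$.

\begin{definition}
Let $d\ge1$. The functor $F$ is \emph{$d$-coconnected} if $F(\C)$ generates $\D$ as a thick subcategory and $\Tb_F(\Der(\C)^{\ge0})\subset\Der(\C)^{\ge d}$.
\end{definition}

\begin{remark}\label{ext}
For $X,Y\in\C$, the complex $\Hom(X,\Tb_FY)$ is the cone of the map $\Hom(X,Y)\to\Hom(FX,FY)$. So the condition on $\Tb_F$ says that, for $X,Y\in\C^\heartsuit$, the map $\Ext^n(X,Y)\to\Ext^n(FX,FY)$ is bijective for $n<d$ and injective for $n=d$.

For $d=1$ the injectivity is automatic. Indeed, a splitting of the image of an extension comes from $\C^\heartsuit$, by the bijectivity for $n=0$. Thus the functors of Theorem~A are exactly the $1$-coconnected ones whose source has noetherian heart.
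\end{remark}

\begin{example}
If $Z\to X$ is a nilpotent closed immersion of noetherian $k$-schemes, the direct image $D^b(\operatorname{coh}Z)\to D^b(\operatorname{coh}X)$ is $1$-coconnected. If $k$ is a field and $C$ is a dg algebra with $H^0(C)=k$ and $H^{<0}(C)=0$, then $\C\to\C\otimes C$ is $1$-coconnected.
\end{example}

The $t$-structure in the next lemma is a simple case of the one in \cite{BL}.

\begin{lemma}\label{tstr}
Let $F:\C\to\D$ be $d$-coconnected with $d\ge2$. Then $\D$ has a bounded $t$-structure for which $F$ is $t$-exact, and $\C^{[0,e]}\to\D^{[0,e]}$ is an equivalence for $0\le e\le d-2$.
\end{lemma}

\begin{proof}
By Remark~\ref{ext}, $F$ identifies $\C^\heartsuit$ with a full subcategory $\mathcal H$ of the homotopy category of $\D$ which has no negative $\Ext$-groups and is stable under extensions. Since $F$ is exact, $\mathcal H$ is an admissible abelian subcategory. By \cite[1.3.13--1.3.14]{BBD}, it is the heart of a bounded $t$-structure on the triangulated subcategory that it generates. That subcategory is idempotent complete \cite{LC} and contains $F(\C)$, so it is all of $\D$. The functor $F$ respects hearts and hence is $t$-exact.

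For $X,Y\in\C^{[0,e]}$, the complex $\Hom(X,\Tb_FY)$ has no cohomology in degrees $<d-e$. As $d-e\ge2$, the functor $F$ is bijective on $\Ext^n(X,Y)$ for $n\le1$. So $F$ is fully faithful on $\C^{[0,e]}$, and its image is stable under extensions. The image contains $\mathcal H[-r]$ for $0\le r\le e$, and is therefore $\D^{[0,e]}$.
\end{proof}

\begin{proposition}\label{start}
Suppose that $\C^\heartsuit$ is noetherian, and let $P\in\Mot_k$ be compact. There is an integer $d_0$ such that
\[
\pi_0\Map(P,\Sigma^j\Ub(F))=0
\]
for every $d_0$-coconnected functor $F:\C\to\D$ and every $j\ge0$.
\end{proposition}

\begin{proof}
Suppose not. Then for each $i\ge0$ there are an $(i+2)$-coconnected functor $F_i:\C\to\D_i$ and an integer $j_i\ge0$ with $\pi_0\Map(P,\Sigma^{j_i}\Ub(F_i))\ne0$. Put $R_i=k[t_1^{\pm1},\dots,t_{j_i}^{\pm1}]$, and let
\[
G_i=F_i\otimes R_i:\C\otimes R_i\longrightarrow\D_i\otimes R_i.
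\]
By Theorem~\ref{hilbert}, the category $\C\otimes R_i$ has a bounded $t$-structure, and $\Der(\C\otimes R_i)^{\ge0}$ is detected by the forgetful functor to $\Der(\C)$. This forgetful functor intertwines $\Tb_{G_i}$ and $\Tb_{F_i}$. Hence $G_i$ is again $(i+2)$-coconnected.

By Lemma~\ref{tstr}, the sequence $(G_i)$ satisfies the hypothesis of Theorem~\ref{uniform}. So $\pi_0\Map(P,\Ub(G_i))=0$ for large $i$. But $\Ub(G_i)\simeq\Ub(F_i)\otimes\U(R_i)$ has $\Sigma^{j_i}\Ub(F_i)$ as a retract, by Lemma~\ref{bass}. This is a contradiction.
\end{proof}

\section{Raising the coconnectivity}\label{raise}

\begin{proposition}\label{step}
Let $F:\C\to\D$ be $d$-coconnected, with $d\ge1$. There are $(d+1)$-coconnected functors $F_l:\C\to\D_l$, for $l\ge0$, and a sequence of motives $0=N_0\to N_1\to\cdots$ such that
\[
\cone(N_l\to N_{l+1})\simeq\Ub(F_l)\qquad\text{and}\qquad\Ub(F)\simeq\Sigma\colim_lN_l.
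\]
\end{proposition}

The proof needs a construction and three lemmas. We write $T=T_F$ and $\Tb=\Tb_F$, and we represent $F$ by a dg functor.

Let $\B$ be the dg category with objects $X_a$, for $X\in\C$ and $a\ge0$, and with
\[
\Hom_\B(X_a,Y_b)=
\begin{cases}
\Hom_\D(FX,FY)&\text{if }a<b,\\
\Hom_\C(X,Y)&\text{if }a=b,\\
0&\text{if }a>b.
\end{cases}
\]
Its composition is induced by $F$ and by the compositions of $\C$ and $\D$. The identity of $FX$ gives a morphism $u:X_a\to X_{a+1}$, natural in $X$. A right dg $\B$-module $M$ has \emph{components} $M_a\in\Der(\C)$, defined by $M_a(X)=M(X_a)$, and $u$ induces morphisms $M_{a+1}\to M_a$.

\begin{notation}
For $a\ge0$ we consider three colimit-preserving functors from $\Der(\C)$ to $\Der(\B)$:
\begin{itemize}
\item[-] $E_a$, which extends $X\mapsto X_a$ and is left adjoint to $M\mapsto M_a$;
\item[-] $S_a$, where $S_aX$ has $a$-th component $X$ and all other components zero;
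\item[-] $J_a=\cone(u:E_a\to E_{a+1})$, whose right adjoint is $J_a^RM=\fib(M_{a+1}\to M_a)$.
\end{itemize}
Let $\J_l\subset\Perf(\B)$ be the thick subcategory generated by the $J_aX$ with $a<l$ and $X\in\C$, and let $\J=\bigcup_l\J_l$. Let $\D_l$ be the idempotent completion of $\J_{l+1}/\J_l$, and let $F_l:\C\to\D_l$ be induced by $J_l$.
\end{notation}

The component $(E_bX)_a$ is $TX$ for $a<b$, is $X$ for $a=b$, and is zero for $a>b$. In particular $E_0=S_0$. It follows also that $J_bX$ has only two non-zero components, namely $\Tb X$ in index $b$ and $X$ in index $b+1$. The components of index $\le b$ of any module form a submodule. We thus obtain a cofibre sequence of functors
\begin{equation}\label{SJS}
S_b\Tb\longrightarrow J_b\longrightarrow S_{b+1}.
\end{equation}

\begin{lemma}\label{quotient}
The dg functor $X_a\mapsto FX$ gives an exact sequence $\J\to\Perf(\B)\to\D$.
\end{lemma}

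\begin{proof}
This functor inverts $u$, so it annihilates $\J$, and its image generates $\D$. Let $Y\in\C$. The module $\colim_nY_{b+n}$ has all its components equal to $TY$, and $u$ acts invertibly on them. So it is right orthogonal to $\J$. The cone of the morphism from $Y_b$ to this module is a colimit of objects of $\J$. Hence the complex of morphisms from $X_a$ to $Y_b$ in the quotient is $\colim_n\Hom_\B(X_a,Y_{b+n})$, which maps isomorphically to $\Hom_\D(FX,FY)$.
\end{proof}

Let $L_l$ be the colimit-preserving localization of $\Der(\B)$ whose kernel is generated by $\J_l$. Its local objects are the modules $M$ for which all the morphisms $M_l\to M_{l-1}\to\cdots\to M_0$ are invertible. The category $\D_l$ is a full subcategory of $L_l\Der(\B)$, and so
\[
T_l:=T_{F_l}=J_l^RL_lJ_l.
\]
We put $\Tb_l=\Tb_{F_l}$, and we define endofunctors $Q_l$ and $V_l$ of $\Der(\C)$ by
\[
Q_lX=(L_lE_0X)_0,\qquad V_l=Q_l\,\Tb^{\,l+1}[l].
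\]

\begin{lemma}\label{formulas}
For $X\in\Der(\C)$ we have natural equivalences
\[
J_l^RL_lE_0X\simeq Q_lX[-1],\qquad (L_lJ_lX)_0\simeq V_lX,\qquad \Tb_lX\simeq V_lX[-1].
\]
\end{lemma}

\begin{proof}
The objects of $\J_l$ have zero components in indices $>l$. So $L_l$ does not change these components, and $(L_lE_0X)_{l+1}=0$. Since $(L_lE_0X)_l\simeq(L_lE_0X)_0$, this gives the first equivalence.

For $b<l$ we have $L_lJ_b=0$, so that $L_lS_{b+1}\simeq L_lS_b\Tb[1]$ by \eqref{SJS}. Therefore $L_lS_l\simeq L_lE_0\Tb^{\,l}[l]$. The module $S_{l+1}X$ is already local. Applying $L_l$ to \eqref{SJS} for $b=l$, we obtain a cofibre sequence
\[
L_lE_0\Tb^{\,l+1}X[l]\longrightarrow L_lJ_lX\longrightarrow S_{l+1}X.
\]
Taking components of index $0$ gives the second equivalence.

Now apply $J_l^R$ to this sequence. By the first equivalence, and since $J_l^RS_{l+1}X=X$, we obtain a cofibre sequence $V_lX[-1]\to T_lX\to X$. The unit $X\to T_lX$ is a section of its second morphism, because $E_{l+1}X\to J_lX\to S_{l+1}X$ is the identity on components of index $l+1$. This gives the third equivalence.
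\end{proof}

\begin{lemma}\label{estimate}
For every $l\ge0$, the functor $Q_l$ preserves $\Der(\C)^{\ge0}$, and $F_l$ is $(d+1)$-coconnected.
\end{lemma}

\begin{proof}
We argue by induction, starting from $Q_0=\id$. Suppose that $Q_l$ preserves $\Der(\C)^{\ge0}$. Since $(l+1)d-l\ge d$, the functor $V_l$ takes $\Der(\C)^{\ge0}$ into $\Der(\C)^{\ge d}$. By Lemma~\ref{formulas}, $\Tb_l$ takes $\Der(\C)^{\ge0}$ into $\Der(\C)^{\ge d+1}$. The image of $F_l$ generates $\D_l$ by construction, so $F_l$ is $(d+1)$-coconnected.

We now treat $Q_{l+1}$. The functor $L_lJ_l:\Der(\C)\to L_l\Der(\B)$ has the colimit-preserving right adjoint $J_l^R$. For an $L_l$-local module $M$, consider the associated bar construction
\[
B_n=L_lJ_l\,T_l^{\,n}\,J_l^RM,\qquad n\ge0,
\]
with its augmentation $|B_\bullet|\to M$. The realization $|B_\bullet|$ is annihilated by $L_{l+1}$. The augmented simplicial object splits after applying $J_l^R$, so the cone of the augmentation is $L_{l+1}$-local. This cone is therefore $L_{l+1}M$. The degeneracies of $B_\bullet$ are given by the unit of $T_l$. Hence the graded pieces of the skeletal filtration of $|B_\bullet|$ are the modules $L_lJ_l\,\Tb_l^{\,n}\,J_l^RM[n]$.

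Take $M=L_lE_0X$ with $X\in\Der(\C)^{\ge0}$, and pass to components of index $0$. By Lemma~\ref{formulas}, the cone of $Q_lX\to Q_{l+1}X$ has an exhaustive increasing filtration with graded pieces
\[
V_l\,\Tb_l^{\,n}\,Q_lX[n],\qquad n\ge0.
\]
The $n$-th piece lies in degrees $\ge d+n(d+1)-n\ge0$. Since $\Der(\C)^{\ge0}$ is stable under extensions and filtered colimits, it contains $Q_{l+1}X$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{step}]
Apply the same construction to the identity of $\C$, and mark the resulting objects with a superscript $\circ$. The functor $F$ induces a dg functor $\B^\circ\to\B$ and, by Lemma~\ref{quotient}, a morphism of exact sequences
\[
\begin{CD}
\J^\circ @>>> \Perf(\B^\circ) @>>> \C\\
@VVV @VVV @VV{F}V\\
\J @>>> \Perf(\B) @>>> \D.
\end{CD}
\]
The two middle categories are increasing unions of categories with finite semi-orthogonal decompositions into copies of $\C$, and the middle functor is the identity on each copy. By additivity it induces an equivalence of motives. Hence $\Ub(F)\simeq\Sigma\,\Ub(\J^\circ\to\J)$.

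Put $N_l=\Ub(\J_l^\circ\to\J_l)$. Then $N_0=0$, the colimit of the $N_l$ is $\Ub(\J^\circ\to\J)$, and the cone of $N_l\to N_{l+1}$ is $\Ub(\D_l^\circ\to\D_l)$. For the identity functor we have $\Tb=0$. Lemma~\ref{formulas} then shows that $F_l^\circ:\C\to\D_l^\circ$ is fully faithful, and so it is an equivalence. Thus $\Ub(\D_l^\circ\to\D_l)\simeq\Ub(F_l)$, and $F_l$ is $(d+1)$-coconnected by Lemma~\ref{estimate}.
\end{proof}

\section{The main theorem}\label{secmain}

\begin{theorem}\label{main}
Suppose that $\C\in\Cat_k$ has a bounded $t$-structure with noetherian heart, and let $F:\C\to\D$ be $1$-coconnected. Then $\Map(P,\Ub(F))=0$ for every compact object $P$ of $\Mot_k$.
\end{theorem}

\begin{proof}
Fix $P$. Let $\mathcal N$ be the class of motives $N$ such that $\pi_0\Map(P,\Sigma^jN)=0$ for all $j\ge0$. It is stable under suspension and extensions. Since $P$ is compact, it is also stable under filtered colimits.

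Consider the assertion that $\Ub(G)\in\mathcal N$ for every $d$-coconnected functor $G$ with source $\C$. It holds for large $d$ by Proposition~\ref{start}. By Proposition~\ref{step}, if it holds for $d+1$ with $d\ge1$, then it holds for $d$. So it holds for $d=1$, and in particular $\pi_0\Map(P,\Ub(F))=0$.

Every shift of $P$ is compact as well. Hence all the homotopy groups of $\Map(P,\Ub(F))$ vanish.
\end{proof}

\begin{notation}
Let $\Lambda=\Hom_{k[s]}(k,k)$, where $s$ acts on $k$ by zero. The cone of the unit $k\to\Lambda$ is $k[-1]$, and $\Perf(\Lambda)$ is the category of $s$-torsion perfect complexes over $k[s]$.
\end{notation}

\begin{corollary}\label{homotopy}
Suppose that $\C\in\Cat_k$ has a bounded $t$-structure with noetherian heart. For every compact $P\in\Mot_k$ and every $n\ge0$, we have an equivalence
\[
\Map(P,\U(\C))\xrightarrow{\ \sim\ }\Map(P,\U(\C[t_1,\dots,t_n])).
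\]
\end{corollary}

\begin{proof}
By Theorem~\ref{hilbert} and induction, we may take $n=1$. The complexes supported at $\infty$ give an exact sequence
\[
\Perf(\Lambda)\longrightarrow\Perf(\mathbb P^1_k)\longrightarrow\Perf(k[t]).
\]
The pair $(\mathcal O(-1),\mathcal O)$ is a full exceptional collection, and $\mathcal O_\infty=\cone(\mathcal O(-1)\to\mathcal O)$. By additivity, $\mathcal O_\infty$ and $\mathcal O$ define an equivalence $\one\oplus\one\to\U(\mathbb P_k^1)$. The first summand comes from the unit of $\Lambda$, and the second maps to the unit of $k[t]$. It follows that $\Ub(k\to k[t])\simeq\Sigma\,\Ub(k\to\Lambda)$. After tensoring with $\U(\C)$ we get
\[
\Ub(\C\to\C[t])\simeq\Sigma\,\Ub(\C\to\C\otimes\Lambda).
\]
For the functor $\C\to\C\otimes\Lambda$ we have $\Tb X=X[-1]$. So it is $1$-coconnected, and Theorem~\ref{main} applies.
\end{proof}

\begin{corollary}\label{regular}
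Let $\A$ be a smooth and proper dg category over $k$.
\begin{itemize}
\item[(a)] For $F:\C\to\D$ as in Theorem~\ref{main}, the map $\K(\A\otimes\C)\to\K(\A\otimes\D)$ is an equivalence.
\item[(b)] If $k$ is regular noetherian, then $\K(\A)\to\K(\A[t_1,\dots,t_n])$ is an equivalence for all $n$. Hence $\K(\A)$ agrees with the homotopy $K$-theory of $\A$.
\item[(c)] If $k$ is regular noetherian, $X\in\Perf(\A)$, and $f\in H^0\Hom(X,X)$ is nilpotent, then the trace of $f$ in $HH_0(\A/k)$ is zero.
\end{itemize}
\end{corollary}

\begin{proof}
By \eqref{corep}, the motive $P=\U(\A^{op})$ is compact and co-represents $\K(\A\otimes-)$. So (a) is a case of Theorem~\ref{main}, and (b) is Corollary~\ref{homotopy} for $\C=\Perf(k)$.

For (c), regard $(X,f)$ as an $s$-torsion perfect $\A[s]$-module, that is, as an object of $\Perf(\A\otimes\Lambda)$. By (a), the functor $Y\mapsto(Y,0)$ induces an isomorphism $K_0(\A)\to K_0(\A\otimes\Lambda)$. Forgetting $s$ gives its inverse, so $[X,f]=[X,0]$. Finally, the trace of $s$ is a homomorphism $K_0(\A\otimes\Lambda)\to HH_0(\A/k)$. It is obtained by pairing the Chern character with the class of $s$ in $HH_0(k[s]/k)$, along the evaluation functor $k[s]\otimes\Perf(\A\otimes\Lambda)\to\Perf(\A)$.
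\end{proof}

By \cite[Thm.~8.1]{E1}, the localization of $\Mot_k$ onto $\mathbb A^1$-invariant motives is given by $LM=M\otimes|\U(k[\Delta^\bullet])|$, where $k[\Delta^n]$ is the coordinate ring of the algebraic $n$-simplex.

\begin{corollary}
If $k$ is regular noetherian, then $L$ is fully faithful on the compact objects of $\Mot_k$. In particular, for $\A$ and $\B$ smooth and proper, formula \eqref{corep} remains valid in $\mathbb A^1$-invariant motives.
\end{corollary}

\begin{proof}
By rigidity \cite[Thm.~0.3]{E1}, the compact objects of $\Mot_k$ are the dualizable ones. So if $P$ and $P'$ are compact, then $P\otimes P'^\vee$ is compact, and
\[
\Map(LP,LP')\simeq\Map(P,LP')\simeq\bigl|\Map(P\otimes P'^\vee,\U(k[\Delta^\bullet]))\bigr|.
\]
By Corollary~\ref{homotopy}, this simplicial spectrum is constant with value $\Map(P,P')$.
\end{proof}

\section{Compact generation}\label{seccg}

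Let $R$ be an $\mathbb E_2$-ring spectrum. As in \cite{E1,Ra}, we denote by $\Cat_R$ the $\infty$-category of left $\Perf(R)$-modules in small idempotent complete stable $\infty$-categories. We denote by $\U:\Cat_R\to\Mot_R$ its universal localizing invariant preserving filtered colimits.

\begin{theorem}\label{notcg}
Suppose that $R$ admits an $\mathbb E_2$-morphism to a field $\kappa$. Then $N=\Ub(\kappa\to\kappa[t])$ is a non-zero object of $\Mot_R$, and $\Map(P,N)=0$ for every compact $P\in\Mot_R$. In particular, $\Mot_R$ is not compactly generated. This applies to every non-zero connective $R$.
\end{theorem}

\begin{proof}
Topological Hochschild homology is a localizing invariant of $\Cat_R$ which preserves filtered colimits. On $\pi_0$ it takes $\kappa\to\kappa[t]$ to the inclusion $\kappa\subset\kappa[t]$. Hence $N\ne0$.

If $R$ is a commutative ring, the vanishing is Corollary~\ref{homotopy} for $\C=\Perf(\kappa)$. In general we reduce to the base $\kappa$, as in \cite{Ra}. Extension and restriction of scalars form an adjunction between $\Cat_R$ and $\Cat_\kappa$, and both functors preserve filtered colimits and exact sequences. By the universal property of $\U$, they induce an adjunction
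\[
\kappa\otimes_R-:\Mot_R\rightleftarrows\Mot_\kappa:\operatorname{res}
\]
in which both functors preserve colimits. So $\kappa\otimes_RP$ is compact if $P$ is. The motive $N$ is the restriction of the motive $N_\kappa=\Ub(\kappa\to\kappa[t])$ of $\Mot_\kappa$. Therefore $\Map(P,N)\simeq\Map(\kappa\otimes_RP,N_\kappa)$, which vanishes by Corollary~\ref{homotopy}.

If $R$ is non-zero and connective, we take the composite $R\to\pi_0R\to\pi_0R/\mathfrak m$ for a maximal ideal $\mathfrak m$.
\end{proof}

\begin{remark}
Since the additive motives are compactly generated by finite dg cells, every additive invariant with values in spectra that preserves filtered colimits is built by shifts and colimits from the invariants of Tabuada's co-representability theorem. Theorem~\ref{notcg} shows that over no non-zero commutative ring can a family of compact motives play this role for localizing invariants. Any invariant built in this way from the $\Map(P,\U(-))$, with $P$ compact, inverts $\kappa\to\kappa[t]$, and topological Hochschild homology does not.
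\end{remark}

\section{Concluding remarks}\label{end}

Some condition on the heart is needed in Theorem~\ref{main}, even for $P=\one$, because the theorem of the heart fails in negative degrees in general \cite{E2}. We used noetherianity only through Theorem~\ref{hilbert}.

Ramzi's suggestion in \cite{Ra} concerns all non-zero $\mathbb E_2$-rings. We have proved it for those which map to a field, and we leave the others open, for instance $R=\mathbb C[\beta^{\pm1}]$ with $\beta$ of degree $2$. A different idea is needed there, because Corollary~\ref{regular} is false over this base. Indeed, the matrix factorizations of $y(y+x^2)$ over $\mathbb C[[x,y]]$ form a smooth and proper $R$-linear category, whose Hochschild homology is the Jacobian ring $\mathbb C[x]/(x^3)$ \cite{Dy}. Multiplication by $x$ is a nilpotent endomorphism of the factorization $(y,\,y+x^2)$. By the boundary-bulk formula of \cite{PV}, its trace is $\pm2x^2\ne0$.

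Finally, the motive $N$ of Theorem~\ref{notcg} is annihilated by $\mathbb A^1$-localization. Our argument therefore does not decide whether the $\mathbb A^1$-invariant motives over a field are compactly generated. Over $\mathbb Q[x]$ they are not \cite[\S12]{E1}.

\end{document}
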